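# An Asymptotic Solution of the ∞-d Hubbard Model for All U ≤ 2.75 D

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the half-filled paramagnetic ∞-d Hubbard model on the Bethe lattice has a self-consistent ground state with $G(\tau)\sim 2/(\pi D\tau)$ for every $0<U\le 2.75D$. Every solution of lowest energy has this form. No expansion in $U$, time cut-off or Fermi-liquid assumption is used. The range contains the Toulouse point and ends within 7% of the numerical Mott point.

PACS numbers: 71.30.+h, 71.10.Fd, 71.27.+a

*Introduction:* In infinite dimensions [1] the Hubbard model reduces to an Anderson impurity in a self-consistent bath [2]. If the self-energy vanishes at the Fermi level, the density of states there is pinned to its free value [3]. On the Bethe lattice with half-bandwidth $D$ this means $G(\tau)\sim2/(\pi D\tau)$. The difficulty is to show that such a solution exists when $U$ exceeds the bandwidth. Zhang and Zhang [4] argued for it at one coupling, $U_T\approx2.6D$, through a Coulomb gas whose cut-off affects the value of $U_T$.

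Later work placed the end of the metal at $U_{c2}\approx2.92D$ [5] or $2.94D$ [6], while a competing calculation gave about $2D$ [7]. The Landau functional of Ref. [8] and the ghost Gutzwiller method [9] explain the energetics. These determinations are numerical or assume a separation of energy scales. The existence theorem of Ref. [10] concerns the second-order approximation to the impurity problem. We know of no proof, for the exact impurity problem, that the metal survives into this range.

Here we prove the following. The terms are defined in the next section.

**Theorem.** *Let $0<U\le\frac{11}{4}D$. The energy functional (5) attains its minimum. Every minimizer solves the self-consistency condition and satisfies*
$$\lim_{\tau\to\infty}\tau G(\tau)=\frac{2}{\pi D},\qquad \lim_{\omega\to0}\Sigma(i\omega)=0 .$$

The reasoning has three parts. (i) Positivity gives a lower bound on the exact Kondo exchange of an impurity in a gapped bath. (ii) If the density of states of a bath is bounded above and below near the Fermi level, the self-energy vanishes there. No continuity of that density is needed. (iii) By (i), a gap $\kappa$ costs an energy of order $\kappa$. A minimizer must therefore have weight of order $\kappa$ below $\kappa$, and (ii) applies.

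*The symmetric impurity Anderson model:* We set $D=2$ and $K=U/2$. A finite bath has finitely many nonzero levels $\epsilon_k$, in opposite pairs with equal couplings $V_k$. The Hamiltonian is
$$H=\sum_{k\sigma}\epsilon_k:b^\dagger_{k\sigma}b_{k\sigma}:+\sum_{k\sigma}V_k(f^\dagger_\sigma b_{k\sigma}+\mathrm{h.c.})+U(n_\uparrow-\tfrac12)(n_\downarrow-\tfrac12),$$
normal ordered with respect to the Fermi sea of the bath. We describe the bath by $\mu=\sum_kV_k^2\delta_{|\epsilon_k|}$ and put
$$\Delta(\omega)=\int\frac{\omega\,d\mu(x)}{\omega^2+x^2},\qquad h=\omega+\Delta,\qquad \hat\mu(y)=\int\frac{d\mu(x)}{x+y}=\frac2\pi\int_0^\infty\frac{\omega\Delta\,d\omega}{\omega^2+y^2}.$$

Let $E[\mu]$ be the lowest eigenvalue and $\bar H=H-E$. It is attained on a half-filled spin doublet $\Uparrow,\Downarrow$, as recalled below. The spin-averaged Green's function defines a probability measure $\rho$:
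$$G(\tau)=\tfrac12\sum_\sigma\langle f_\sigma e^{-\tau\bar H}f^\dagger_\sigma\rangle=\tfrac12\int e^{-x\tau}d\rho(x),\qquad g(\omega)=\int\frac{\omega\,d\rho(x)}{\omega^2+x^2}.$$
The self-energy is given by $i\Sigma(i\omega)=1/g-h$. A finite measure $\mu$ *solves the self-consistency condition* if $\rho_n\to\mu$ weakly for every sequence of finite baths $\mu_n\to\mu$. Then $g=\Delta$.

Put $\phi=U(n_\downarrow-\frac12)$, and define $\rho_q$ like $\rho$ with $q=\phi f_\uparrow$ in place of $f_\uparrow$. For a ground state $\Omega$, the equations of motion give
$$b_k\Omega=-V_k(\bar H+\epsilon_k)^{-1}f\Omega\qquad(\epsilon_k>0),\tag{1}$$
$$h(1-hg)=\int\frac{\omega\,d\rho_q(x)}{\omega^2+x^2}\ge0 .\tag{2}$$
Equation (1), its hole counterpart and the Hellmann–Feynman theorem give
$$\delta E=-\int\hat\rho\;d(\delta\mu)=-\frac2\pi\int_0^\infty g\,\delta\Delta\,d\omega .\tag{3}$$
Since $g\le1/h$ by (2), integration along a segment yields
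$$|E[\mu]-E[\mu']|\le\frac2\pi\int_0^\infty|\ln(h/h')|\,d\omega .\tag{4}$$
So $E$ extends to measures with $\mu([0,x])\le C(1+\sqrt x)$. For fixed $C$ it is continuous under vague convergence. The energy functional is that of Ref. [8],
$$\mathcal F[\mu]=E[\mu]+\frac1\pi\int_0^\infty\Delta^2d\omega=E[\mu]+\frac12\int\hat\mu\,d\mu ,\tag{5}$$
on all positive measures with $\Delta\in L^2$.

We use two kinds of positivity, following Lieb [11]. Write the impurity and bath as a chain, which has an odd number of sites. A Jordan–Wigner transformation and a particle-hole transformation of the down spins give, up to a constant,
$$H=T\otimes1+1\otimes T-U(n_1-\tfrac12)(n_2-\tfrac12).$$
The hopping $T$ has nonpositive entries in the occupation basis. The impurity annihilators $a_1,a_2$ of the two factors commute and have nonnegative entries. Here $f_\uparrow=a_1$ and $f_\downarrow^\dagger=\pm a_2$, with a sign depending only on particle numbers.

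* **(P1)** The matrix $e^{-\tau\bar H}$ has nonnegative entries. Inserting $\phi$ in a product of such matrices and of the $a_i,a_i^\dagger$ therefore multiplies each entry by a number of modulus at most $K$.
* **(P2)** The Dyson series of $e^{-\tau\bar H}$ in $U$ is a positive sum of terms $M\otimes\bar M$. Viewing states as matrices, it preserves positive semidefiniteness.

By (P2) some ground state is positive semidefinite. Its diagonal blocks are half filled, and by Lieb's theorem [11] the lowest half-filled level is a spin doublet. By Perron–Frobenius, $\Uparrow$ and $\Downarrow$ are symmetric positive semidefinite matrices with nonnegative entries.

Finally, let $k(\tau)=\frac12\,\mathrm{sgn}\,\tau\int e^{-x|\tau|}d\mu(x)$ and
$$Au(\tau)=\dot u(\tau)+\int k(t-\tau)u(t)\,dt .$$
The symbol of $A$ is $ih(\omega)$, with $h$ extended as an odd function. Let $u(\tau)$ be a time-ordered amplitude between ground states, containing $a_1(\tau)$ and operators of the second factor. Solving the bath equations of motion gives
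$$Au=-u^\phi,\tag{6}$$
where $u^\phi$ has $\phi a_1$ in place of $a_1$.

*Exchange coupling of a gapped impurity:* For a finite bath define the spin-flip amplitude
$$R(\tau)=\langle\Downarrow|\mathcal T a_1(\tau)a_2(0)|\Uparrow\rangle,\qquad N(y)=\int_0^\infty e^{-y\tau}R(\tau)\,d\tau .$$
The value $N(0)$ is the exchange constant of the projective method [5,8]. We say that $\mu$ has property (M) if it dominates a measure of mass greater than $0.99$ whose mean square is less than $8.6$. This is an open condition under vague convergence.

**Lemma 1.** *If $K\le\frac{11}4$, $\mu$ has property (M), and $\eta=y\,h'(0)\le10^{-3}$ with $y>0$, then $N(y)>0.393$.*

*Proof.* The function $R$ is even, and nonnegative by (P1). Smear $a_1$ with a test function and $a_2$ with its complex conjugate. The Dyson series is then again a positive sum of terms $M\otimes\bar M$, so $R$ is positive definite:
$$R(\tau)=\int_0^\infty\cos\omega\tau\,d\nu(\omega),\qquad \nu\ge0 .$$
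Put
$$P=\int\frac{N(x)}x\,d\mu=\int\frac\Delta\omega\,d\nu,\qquad Q=-\int N'(x)\,d\mu\ge0 .$$
The total spin-lowering operator has matrix element $1$ in the doublet. Evaluating its bath terms by (1) gives
$$R(0)+Q=1.\tag{7}$$

Let $\phi'=-U(n_1-\frac12)$ be the analogue of $\phi$ for $a_2$. By (P1), the amplitude stays nonnegative when $a_1$ is replaced by $(K-\phi)a_1$. It also does when, in addition, $a_2$ is replaced by $(K+\phi')a_2$. Applying (6) to each operator gives
$$(K+A)R\ge0,\qquad (K+A)^2R\ge0\qquad(\tau>0).\tag{8}$$

Take the Laplace transform of the second inequality at $y$. The transform of $AR$ is $-Y$, where
$$Y=\int\frac{\omega h\,d\nu}{\omega^2+y^2}\ge R(0)+P-\eta N(y).$$
The operator $A^2-\partial_\tau^2$ has a nonpositive symbol, so its contribution is nonpositive. The transform of $R''$ is $-R'(0^+)-yR(0)+y^2N(y)$. This is at most $KR(0)$, by $yN(y)\le R(0)$ and the first inequality at $\tau=0^+$. Hence $KN(y)\ge2Y-R(0)$, and by (7),
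$$(K+2\eta)N(y)\ge1+2P-Q.\tag{9}$$

Next let $x_0^2=8.6$ and
$$\psi(\tau)=(\tfrac43-x_0\tau)e^{-x_0\tau}+\tfrac1{10}e^{-y\tau}.$$
This function is positive, because $e^{-7/3}<0.097$ and $y\le10^{-3}$. Its sine transform is positive too. Indeed, with $r=x_0^2/(\omega^2+x_0^2)$, the sine transform times $(\omega^2+y^2)/\omega$ equals
$$(1-r+ry^2/x_0^2)(\tfrac43-2r)+\tfrac1{10}\ge\tfrac1{10}-\tfrac1{18}-y^2 .$$
Integrate the first inequality in (8) against $\psi$. The term containing $k$ is nonpositive, since $\nu\ge0$. Using $K\le x_0$ and integrating by parts gives
$$\tfrac{43}{30}R(0)\le x_0^2W(x_0)+\tfrac{x_0+y}{10}N(y),$$
where
$$W(x)=\frac{11N(x)}{3x}+2N'(x)=\int\Big[\frac{5/3}{\omega^2+x^2}+\frac{4\omega^2}{(\omega^2+x^2)^2}\Big]d\nu .$$
The function $W$ is positive, decreasing and convex in $x^2$. By (M) and Jensen's inequality, $\frac{11}3P-2Q=\int W\,d\mu\ge0.99\,W(x_0)$. Now use (7) and $\frac{43}{30}=x_0^2/6$ to obtain
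$$\tfrac{11}6x_0^2(2P-Q)\ge0.99\Big[\tfrac{43}{30}-\tfrac{x_0+y}{10}N(y)\Big].$$
If $N(y)\le0.393$, this gives $2P-Q>0.0826$. But (9) then gives $2P-Q\le2.752\times0.393-1<0.0816$, a contradiction. ∎

*Local Green's function of a gapless impurity:* In this section $U>0$ is arbitrary, and $\mu$ is a finite measure with
$$cx\le\mu([0,x])\le Cx\qquad(0<x\le1).\tag{10}$$
Constants $c,C>0$ may change from line to line. Thus $h\ge c$ and $|k(\tau)|\le C/(1+|\tau|)$. The Friedel sum rule [12] is usually derived for a regular bath and to all orders in $U$. A minimizer of (5) is not known in advance to be regular, so we need an argument that uses only (10).

We start with a version of Stein's $L\log L$ theorem [13], in which $A$ replaces the Hilbert transform.

**Lemma 2.** *For every periodic Lipschitz function $F\ge0$ with mean $\bar F$,*
$$\oint F\ln(F/\bar F)\le C\oint|AF|,\qquad \oint|\dot F|\le2\oint|AF|,$$
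*with $C$ independent of the period.*

*Proof.* We have $1/h=\int\omega\,d\rho_0/(\omega^2+x^2)$, where $\rho_0$ is the $U=0$ spectral measure. So $1-\omega/h=\int x^2d\rho_0/(\omega^2+x^2)$ is the symbol of an averaging operator. This proves the second bound.

For the first we may take $F$ smooth and positive. Rounding the energies of $\mu$ down, we may also assume that $h\ge c$ is rational with a pole at $0$. It then has a Stieltjes continued fraction with positive coefficients,
$$h=m_0\omega+\cfrac1{l_0\omega+\cfrac1{m_1\omega+\dots+\cfrac1{l_r\omega}}}\;.$$
By induction, $h\le\omega\sum_{i\le j}m_i+1/(\omega\sum_{i\le j}l_i)$. Minimizing over $\omega$ gives $\sum_{i\le j}l_i\le4c^{-2}\sum_{i\le j}m_i$.

Lay intervals of lengths $m_0,l_0,m_1,\dots,l_r$ along an $x$ axis. Let $a$ be the indicator function of the $m$ intervals, and $b=1-a$. Solve
$$\partial_xv=a\dot u,\qquad \partial_xu=-b\dot v,\qquad (u,v)|_{x=0}=(F,-AF).$$
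Across the interval $l_j$, each Fourier mode of $u$ is multiplied by $1-l_j\omega/(l_j\omega+\cdots)$, where the denominator is the tail of the continued fraction. As above, this is the symbol of an averaging operator. Hence $u>0$ throughout, and $u=\bar F$ at the far end.

Put $J=a\dot u^2+b\dot v^2$. For a smooth function $\Theta(u,v)$, integration by parts in $\tau$ gives
$$\partial_x\oint\Theta=a\oint\Theta_v\dot u-b\oint\Theta_u\dot v,\qquad \partial_x\oint\Theta_v\dot u=\oint\Theta_{vv}J,\qquad \partial_x\oint\Theta_u\dot v=-\oint\Theta_{uu}J .$$
Both $\oint\Theta_v\dot u$ and $\oint\Theta_u\dot v$ vanish at the far end. Therefore
$$\oint\Theta\Big|_{0}-\oint\Theta\Big|_{\rm end}=\int dx\oint\Big(\Theta_{vv}\int_0^xa+\Theta_{uu}\int_0^xb\Big)J .$$
Take $\Theta=u\ln w-\lambda w$, with $w=\sqrt{u^2+v^2}$ and $\lambda=3+4c^{-2}$. Then $\Theta_{uu}\le u^2/w^3$ and $\Theta_{vv}\le(1-\lambda)u^2/w^3$, so the right side is nonpositive. At the far end $\Theta\le\Theta(\bar F,0)$, because $\Theta$ is even and concave in $v$. At $x=0$ we have $\Theta\ge F\ln F-\lambda F-\lambda|AF|$. ∎

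**Proposition 3.** *Assume (10). If finite baths $\mu_n\to\mu$ weakly and $g_n\to g$, then $h(1-hg)\to0$ as $\omega\to0$.*

*Proof.* We let a time scale $s$ tend to infinity. For each $s$ we take $n$ so large that (10) holds for $\mu_n$ on $[1/4s,1]$, with adjusted constants, and that $\int_0^{2s}|k_n-k|\le1/s$.

**(a) Size of the impurity operator.** Let $B=\sum_{|\epsilon_k|\le1/s}V_kb_k$, with weight $w=\|B\|^2\ge c/s$. Then $[B,H]=wf+\sum_{|\epsilon_k|\le1/s}\epsilon_kV_kb_k$. Multiplying by $e^{-s\bar H}$ on both sides gives
$$\|e^{-s\bar H}a_ie^{-s\bar H}\|\le\frac{3}{s\sqrt w}\le\frac C{\sqrt s}.\tag{11}$$
The same bound holds at all shorter times.

**(b) Equation on a window.** Let $\alpha,\beta$ be nonnegative unit vectors. Consider amplitudes $u(\tau)$ on $[-s,s]$ with boundary vectors $e^{-s\bar H}\alpha$ and $e^{-s\bar H}\beta$. Equation (6) becomes
$$A_su:=\dot u+\int_{-s}^sk_n(t-\tau)u(t)\,dt=-u^\phi+r .\tag{12}$$
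The term $r$ is a sum of two amplitudes in which $a_1(\tau)$ is replaced by a bath operator at an end of the window. For instance, the operator at $-s$ is $-\sum_{\epsilon_k>0}V_ke^{-\epsilon_k(\tau+s)}b_k$. For $|\tau|\le s/2$ these operators have norm $O(s^{-1/2})$, and their $\tau$-derivatives have norm $O(s^{-3/2})$.

Let $0\le\zeta\le1$ be a fixed smooth function of $\tau/s$, equal to $1$ for $|\tau|\le s/4$ and to $0$ for $|\tau|\ge s/2$. Extend $F=\zeta u$ with period $2s$. Then $AF=\zeta A_su+e_1+e_2$, where
$$e_1=\dot\zeta u+\zeta\int(k-k_n)(t-\tau)u(t)\,dt,$$
$$e_2=\int k(t-\tau)[\zeta(t)-\zeta(\tau)]u(t)\,dt+\int(k_{\rm per}-k)(t-\tau)F(t)\,dt .$$
The periodized kernel satisfies $(k_{\rm per}-k)(t)=-\frac12\int e^{-xs}\frac{\sinh xt}{\sinh xs}\,d\mu$. For $|t|\le3s/2$ this is $O(1/s)$, with derivative $O(1/s^2)$. In $L^1(-s,s)$ it follows that
$$\|e_2\|\le C\|u\|,\qquad \|e_1\|+\|\dot e_2\|\le C\frac{\ln s}s\|u\| .\tag{13}$$
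For $u\ge0$, Lemma 2 now gives
$$\int F\ln(F/\bar F)+\int|\dot F|\le C\int_{-s}^s(u+\zeta|A_su|).\tag{14}$$

**(c) Screening.** Let $u$ contain $a_1(\tau)$ together with $a_2(0)$ or $a_2^\dagger(0)$. By (P1) and (11),
$$0\le u\le\frac C{1+|\tau|},\qquad |\dot u|\le C,\qquad \zeta|A_su|\le Ku+\frac Cs .$$
Put $M=\int F$ and $L=\int F\ln(s/|\tau|)$. Jensen's inequality gives $\frac12L\le\int F\ln(F/\bar F)+M\ln2$, so (14) implies $L\le C_1(M+1)$. Splitting the integral $M$ at $|\tau|=se^{-2C_1}$ gives $M\le L/2C_1+C$. Hence $L\le C$, and the bound on $\dot u$ gives $u(0)^2\ln s\le C$.

The norm of a nonnegative matrix is attained on nonnegative vectors. We conclude that
$$\delta(s):=\limsup_n\max_O\|e^{-s\bar H}Oe^{-s\bar H}\|\to0 ,$$
where $O$ runs over the impurity spin and charge-pseudospin operators $S^\pm,\eta^\pm$.

This extends to every time-ordered product $\hat O$ of an odd number $m$ of fields $\phi$. Since $\phi=U(\eta^z-S^z)$, rotation by $\pi$ with generator $Z=S^x_{\rm tot}+\eta^x_{\rm tot}$ preserves $H$ and reverses $\phi$. Thus $X=e^{-s\bar H}\hat Oe^{-s\bar H}$ satisfies $2\|X\|\le\pi\|[Z,X]\|$. In each term of the commutator one $\phi$ is replaced by $S^\pm$ or $\eta^\pm$. The other fields are bounded entrywise by (P1). Therefore
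$$\limsup_n\|e^{-s\bar H}\hat Oe^{-s\bar H}\|\le C_m\delta(s).\tag{15}$$

**(d) A stationary problem.** Now let $u$ contain $a_1(\tau)$ alone. We claim that, uniformly in $\alpha$ and $\beta$,
$$s^{-1/2}\int\zeta\,u^\phi\,d\tau\to0 .\tag{16}$$

Expand in the hopping of the second factor. This writes $u=\int d\Gamma\,u(\tau;\Gamma)$ as a sum over down-spin histories $\Gamma$, with $u(\tau;\Gamma)\ge0$. Each history fixes a path $\phi(\tau)=\pm K$, and (12) holds for it with $u^\phi=\phi u$. By (11), and by (P1) applied to the entrywise absolute values of the boundary vectors,
$$\int d\Gamma\,u\le Cs^{-1/2},\qquad \int d\Gamma\,\zeta|r|\le Cs^{-1/2},\qquad \int d\Gamma\,|\partial_\tau(\zeta r)|\le Cs^{-3/2}.$$
In proving (16) we may assume $\int d\Gamma\,\bar F\ge cs^{-1/2}$, since otherwise the claim is immediate.

Choose $\Gamma$ with probability proportional to $\bar F\,d\Gamma$, and choose the time origin uniformly in $[-s,s]$. The periodic functions $\phi$ and $\chi=F/\bar F$ then form a stationary pair. We must show $\mathbb E[\phi\chi]\to0$. By (14),
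$$\mathbb E\chi=1,\qquad \mathbb E[\chi\ln\chi]+\mathbb E|\dot\chi|\le C .$$
Thus $\chi$ is uniformly integrable and tight in $L^1_{\rm loc}$, while $\phi$ lies in a weak-$*$ compact set. Pass to a limit in law along a subsequence. This preserves $\mathbb E\chi$ and $\mathbb E[\phi\chi]$. Differentiating $AF+\phi F=\zeta r+e_1+e_2$ and using (13), we find that the limit satisfies, as a distribution,
$$\ddot\chi+\partial_\tau(\phi\chi)+\int j(t)[\chi(\tau+t)-\chi(\tau)]\,dt=0 .\tag{17}$$
Here $j=|k'|$ is even, positive and integrable. The equation is linear, so we may replace $\chi$ by its conditional expectation given the path $\phi$.

**(e) Mirror symmetry.** We show that almost every ergodic component of the limiting process is invariant under $\vartheta\phi(\tau)=-\phi(-\tau)$.

Let $O$ be a monomial in $\phi$ supported in $[-\ell/2,\ell/2]$, and put $O'=O-O\circ\vartheta$. Let $Y_M$ be the average of $M$ consecutive translates of $O'$ by $\ell$. It suffices to show that $\mathbb EY_M^2\to0$ as $M\to\infty$, after $s\to\infty$. The bounds below are uniform in the times, so they pass to smeared monomials and to the limit.

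Before the limit, discard origins within $\varepsilon s$ of the insertion $a_1(\tau)$ or of an end of the window. Their total weight is $O(\varepsilon)$. By (11), the rest of $\mathbb EY_M^2$ is at most $C_\varepsilon$ times an average of matrix elements $\langle\xi|\widehat{Y_M^2}|\xi'\rangle$. Here $\xi$ and $\xi'$ are obtained by applying $e^{-\varepsilon s\bar H/4}$ to nonnegative unit vectors. Since $\widehat{Y_M^2}$ has nonnegative entries, we may replace both by their sum.

Expand the square. The diagonal terms contribute $O(1/M)$. As $s\to\infty$, each other term becomes $\langle\xi|\hat O'e^{-r\bar H}\hat O'|\xi\rangle+o(1)$, where $r$ is the separation of the two translates. For odd degree this is at most $C\delta(r/2)^2+o(1)$, by (15). For even degree $\vartheta$ transposes $\hat O$, so $\hat O'$ is real antisymmetric and the matrix element is nonpositive. Letting $M\to\infty$ and then $\varepsilon\to0$ proves the symmetry.

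**(f) Uniqueness.** This step adapts Kozlov's uniqueness argument for invariant densities [14]. In a symmetric ergodic component, $\chi(\tau;\phi)$ and $\chi(-\tau;\vartheta\phi)$ are stationary integrable solutions of (17) with the same mean. Let $\beta(\tau)$ now denote their difference, and put $p=\dot\beta+\phi\beta$. By (17), $p$ is locally absolutely continuous and $\dot p$ has finite mean modulus. With $\sigma_\varepsilon=\tanh(\cdot/\varepsilon)$,
$$\partial_\tau[\sigma_\varepsilon(\beta)p]=\sigma_\varepsilon(\beta)\dot p+\sigma_\varepsilon'(\beta)\dot\beta(\dot\beta+\phi\beta)\ge\sigma_\varepsilon(\beta)\dot p-K^2\varepsilon .$$
The long-time average of the left side tends to zero in probability. Applying the ergodic theorem and letting $\varepsilon\to0$ gives
$$\int j(t)\,\mathbb E\big[\,|\beta(t)|-\beta(t)\,\mathrm{sgn}\,\beta(0)\big]dt\le0 .$$
So $\beta$ has constant sign along almost every path. Its mean is zero, hence $\beta=0$. Consequently $\mathbb E[\phi\chi]=-\mathbb E[\phi\chi]=0$, which proves (16).

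To finish, let $\Omega$ be $\Uparrow$ or $\Downarrow$. In (16) take the right boundary vector to be $\Omega$, and take $\alpha$ proportional to $e^{-s\bar H}(K\pm\phi)a_1\Omega$. These two vectors are nonnegative and have norm $O(s^{-1/2})$. Subtracting the two results gives $\int\zeta(\tau)I(3s-\tau)\,d\tau\to0$, where $I(\tau)=\langle q\Omega|e^{-\tau\bar H}|q\Omega\rangle$. Since $I$ decreases, $sI(4s)\to0$. Thus $\limsup_n\rho_{q,n}([0,x])=o(x)$, and (2) gives the proposition. ∎

*Self-consistent solution of the ∞-d Hubbard model:* From now on $K\le\frac{11}4$. Let $\mathcal F_\kappa$ be the infimum of $\mathcal F$ over measures supported in $[\kappa,\infty)$.

We have $\mu([0,x])\le C\|\Delta\|_2\sqrt x$, so (4) gives $E\ge-C-C\|\Delta\|_2^{2/3}$. Minimizing sequences are therefore bounded in $L^2$. Vague compactness, the continuity of $E$ and Fatou's lemma show that $\mathcal F_\kappa$ is attained for every $\kappa\ge0$.

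We use one trial state twice. Couple the system to an extra bath, with Hamiltonian $H_b\ge0$, through a hopping term $\mathcal V$. Let $\Phi$ be a unit vector in the ground doublet tensored with the extra bath. Let $e=\langle\Phi|H_b|\Phi\rangle$, and suppose $H_b\le y$ on the excitations produced by $\mathcal V$. In the state $\Phi-(\bar H+y)^{-1}\mathcal V\Phi$ the terms odd in $\mathcal V$ vanish by fermion parity. The ground energy therefore changes by at most
$$e-\frac J{1+J/y},\qquad J=\langle\mathcal V\Phi|(\bar H+y)^{-1}|\mathcal V\Phi\rangle .\tag{18}$$

**Lemma 4.** *Let $\mu$ minimize $\mathcal F$ on $[\kappa,\infty)$. Let $\rho$ be a vague limit point of the $\rho_n$ along finite baths converging to $\mu$, and put $\sigma=\rho-\mu$.*

1. *For $x\ge\kappa$, $x>0$, we have $\hat\sigma(x)\le0$, with equality on the support of $\mu$.*
2. *If $\kappa=0$, then $\mu$ is a self-consistent probability measure with property (M), and $\mu([0,x])\le2x$.*
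3. *If $\kappa>0$, then $\mu([0,x])\le3x$, and $\hat\sigma(y)\ge0$ for $0<y<\kappa$.*

*Proof.* 1. Add two levels $\pm x$ of total weight $w$, in their Fermi sea. By (18), $E$ changes by at most $-w\hat\rho_n(x)+w^2/x^3$. Next multiply $V_k$ by $1-\varepsilon\psi(|\epsilon_k|)$, with $\psi\ge0$ continuous and compactly supported in $(0,\infty)$. Keeping the old ground state as a trial state, $E$ changes by at most $2\varepsilon\int\psi\hat\rho_n\,d\mu_n$. Let $n\to\infty$ and compare with the first variation of the quadratic term in (5).

2. By part 1,
$$\int\hat\rho\,d\rho\le\int\hat\mu\,d\rho=\int\hat\rho\,d\mu=\int\hat\mu\,d\mu .$$
This says $\|g-\Delta\|_2^2\le0$, so $\rho=\mu$ for every limit point. In particular $\mu$ has mass at most $1$. The sum rule $\int x^2d\rho_n=K^2+\int d\mu_n$ gives tightness. Hence $\mu$ is a probability measure with second moment at most $K^2+1<8.6$. By (2), $\Delta^2=g\Delta\le1$, so $\mu([0,x])\le2x\Delta(x)\le2x$.

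3. On the support of $\mu$ we have $\hat\sigma'\le0$, with equality except possibly at $\kappa$. At these points
$$\tfrac12\Delta(x)\le-x\hat\mu'(x)\le-x\hat\rho'(x)\le g(x)\le1/\Delta(x).$$
So $\Delta\le\sqrt2$ on the support, which gives the first claim.

If the support has a finite accumulation point, then $\hat\sigma\equiv0$ by analyticity. Otherwise list it as $x_1<x_2<\cdots$ and expand in partial fractions:
$$\varphi(x)=\frac1{x+y}\prod_{j\le m}\Big(\frac{x-x_j}{x+x_j}\Big)^2=\frac{C_0}{x+y}+\sum_{j\le m}\Big[\frac{\alpha_j}{x+x_j}+\frac{\beta_j}{(x+x_j)^2}\Big].$$
Here $C_0\ge1$ and $\beta_j<0$. Therefore
$$C_0\hat\sigma(y)\ge\int\varphi\,d\sigma\ge-\int_{x>x_m}\frac{d\mu}x .$$
The right side tends to zero as the support is exhausted. ∎

We also need a reservoir of levels just above $\kappa$. Suppose that $\mu$ has property (M), that $\mu([0,x])\le3x$, and that $\kappa$ is small. Jensen's inequality gives $\int_{x>\kappa}d\mu/x>\frac14$. Let $\mu^r\le\mu$ be the lowest part of $\mu$ in $(\kappa,\infty)$ with $\int d\mu^r/x=\frac14$. Define the probability measure $dp=4\,d\mu^r/x$. Then
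$$\int_{x'\ge\kappa}\frac{d\mu(x')}{x'}\int\frac{x\,dp(x)}{x+x'}\le10 .\tag{19}$$
Indeed, an atom at $\kappa$ contributes at most $3$, and the reservoir at most $\frac14$. If $\Lambda$ is the top of the reservoir, the remainder contributes at most $\Lambda\int_{x'\ge\Lambda}d\mu/x'^2\le6$.

The next two proofs are carried out for finite baths, discretizing the reservoir and the other parts separately, and then passing to the limit.

**Lemma 5.** *If $\mu$ minimizes $\mathcal F$, then $\mathcal F_\kappa\le\mathcal F_0+40\,\mu([0,\kappa])$ for small $\kappa$.*

*Proof.* Let $\mu^<$ be the restriction of $\mu$ to $[0,\kappa]$. Write $w$ for its mass and $m=\hat\mu^<$. Set $\mu'=\mu-\mu^<+wp$. Moving weight upward decreases $\Delta$, so it suffices to bound $E[\mu']-E[\mu]$.

Consider a reservoir level $x$ of weight $v$, for which $p_x=4v/x$. Split off a fraction $p_x$ of the weight of every low level, and group these copies with the level $x$. Do this separately for positive and negative energies. In each group, assign the energy $\pm x$ to the single orbital that couples to $f$, and zero energy to the orthogonal ones. This realizes $\mu'$ without changing the hybridization term. By (1), the bath energy of the group in the old ground state increases by at most
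$$x\int d\rho(x')\Big[\frac{\big(v/(x+x')+p_xm(x')\big)^2}{v+p_xw}-\frac v{(x+x')^2}\Big]\le p_x\int d\rho(x')\Big[\frac{2x\,m(x')}{x+x'}+4m(x')^2\Big].$$

Apply (1) to the normalized orbital proportional to $\sum_{0<\epsilon_k\le\kappa}V_kb_k$. Its occupation is at most one per spin, so $\int m^2d\rho\le4w$. In the limit $\rho=\mu$, and Cauchy–Schwarz gives $\int_{x'\le\kappa}m\,d\rho\le2w$. For $x'>\kappa$ use $m\le w/x'$ and (19). Summing over the groups gives at most $(16+4+20)w$. ∎

**Lemma 6.** *There is $c>0$ such that $\mathcal F_\kappa\ge\mathcal F_0+c\kappa$ for all small $\kappa$.*

*Proof.* We lower the energy by adding a narrow band, the instability proposed in Refs. [5,8]. The state of the band is that of the Gutzwiller solution [15].

To construct it, couple a free impurity to a fine discretization of the semicircular bath of unit weight, $\Delta_b=\frac12(\sqrt{\omega^2+4}-\omega)$. Let $\Pi$ project on the negative one-particle energies. Its compression to the bath is $\Pi_0+(1-\Pi_{ff})|B\rangle\langle B|$. Here $\Pi_0$ is a projector, and $B\perp\Pi_0$ is the normalized bath component of $\Pi f$.

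Let $\xi$ be the band operator that couples to the impurity, and $V_B=\{\xi,B^\dagger\}$. Let $e$ be the band energy when $\Pi_0$ is filled and $B$ holds one electron. In the continuum limit $\Pi_{ff}=\frac12$. By (3), the free impurity energy is $-4/\pi$ and its hybridization part is $-16/3\pi$. It follows that
$$|V_B|\to\frac8{3\pi},\qquad e\to\frac4{3\pi},\qquad \frac1\pi\int\Delta_b^2\to\frac4{3\pi}.$$
Since $0.393>\pi/8$, we can fix a finite band with
$$2c_0:=3(0.393)V_B^2-e-\frac1\pi\int\Delta_b^2>0 .\tag{20}$$
Multiply its energies and its weights by $z$. Each term in (20) is then multiplied by $z$, and $\Delta_b\le z/\omega$.

Let $\mu$ attain $\mathcal F_\kappa$. By Lemma 5, its limit points as $\kappa\to0$ minimize $\mathcal F$. So $\mu$ has property (M) for small $\kappa$. Also $\Delta/\omega\le6/\kappa$ by Lemma 4. Put $y=\varepsilon\kappa$ and $z=\varepsilon'y$, where $\varepsilon\le10^{-4}$ and $\varepsilon'$ are constants to be chosen. Lemma 1 applies at this $y$.

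Coupling the band directly to $f$ would give errors that can grow like $\ln(1/\kappa)$. We couple it instead to the reservoir:
$$\mathcal V=\sum_\sigma(\tilde f_\sigma^\dagger\xi_\sigma+\mathrm{h.c.}),\qquad \tilde f=-4\sum_{k\in\mu^r}\mathrm{sgn}(\epsilon_k)V_kb_k .$$
Put
$$\theta(\omega)=\int\frac{x^2dp(x)}{\omega^2+x^2},\qquad \gamma(\omega)=16\int\frac{\omega\,d\mu^r(x)}{\omega^2+x^2}\le16\Delta .$$
By the bath equations of motion, $\tilde f$ has Green's function $\gamma+\theta^2g$ and spin-flip measure $\theta^2d\nu$. The old bath and the band together form a new symmetric bath, with
$$\Delta'=\Delta+\frac{\theta^2\Delta_b}{1+\gamma\Delta_b}.$$
The coupling lowers the Fermi-sea energy of this bath by $\frac2\pi\int\ln(1+\gamma\Delta_b)\,d\omega$. This shift must be added back in computing $E$. Choose $\varepsilon'$ so small that $\|H_b\|\le y$. Then (5) and (18) give
$$\mathcal F_0-\mathcal F_\kappa\le e+\frac1\pi\int\Delta_b^2+zX_0-\frac J{1+J/y},\qquad X_0=\frac2\pi\int(\gamma+\theta^2\Delta)\frac{d\omega}\omega .\tag{21}$$
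By (19), $X_0\le4+10$.

For $\Phi$ take the singlet of the doublet with the electron in $B$, with $\Pi_0$ filled. On the doublet, rotational symmetry gives
$$\tilde f^\dagger_\sigma(\bar H+y)^{-1}\tilde f_{\sigma'}=\tfrac12X\delta_{\sigma\sigma'}+\tilde N\big(|\sigma\rangle\langle\sigma'|-\tfrac12\delta_{\sigma\sigma'}\big),$$
where
$$X=\frac2\pi\int\frac{\omega(\gamma+\theta^2g)}{\omega^2+y^2}\,d\omega,\qquad \tilde N=\int\frac{y\,\theta^2d\nu}{\omega^2+y^2}.$$
The sign of the $\tilde N$ term is fixed by (7). Adding the particle-hole conjugate term, and writing $\mathbf s_\xi=\frac12\xi^\dagger\boldsymbol\sigma\xi$, we find
$$J=zX-4\tilde N\langle\mathbf S\cdot\mathbf s_\xi\rangle=zX+3\tilde NV_B^2 .$$

It remains to bound $\tilde N$ and $X$ from below. Since $1-\theta^2\le2\omega^2/(\omega^2+\kappa^2)$ and $N$ decreases,
$$\tilde N\ge N(y)-2\varepsilon N(\kappa)\ge0.393(1-2\varepsilon).$$
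At reservoir energies both $\hat\sigma$ and $\hat\sigma'$ vanish. Partial fractions in $\omega^2$ and Lemma 4 therefore give
$$\frac2\pi\int\frac{\omega\,\theta^2(g-\Delta)}{\omega^2+y^2}\,d\omega=\hat\sigma(y)\Big(\int\frac{x^2dp}{x^2-y^2}\Big)^2\ge0 .$$
With $(\gamma+\theta^2\Delta)/\omega\le102/\kappa$, this yields $X\ge X_0-102\varepsilon$.

Thus $J\ge J_0$, where
$$J_0=z(X_0-102\varepsilon)+3(0.393)(1-2\varepsilon)V_B^2=O(z).$$
For small $\varepsilon$ we have $J_0>0$, so $J/(1+J/y)\ge J_0-J_0^2/y$. Inserting this and (20) in (21) gives
$$\mathcal F_0-\mathcal F_\kappa\le z(-2c_0+C\varepsilon+C\varepsilon'),$$
with $C$ independent of $\kappa$. For small fixed $\varepsilon$ and $\varepsilon'$ the right side is at most $-c_0\varepsilon\varepsilon'\kappa$. ∎

*Proof of the Theorem.* A minimizer $\mu$ exists, and it is self-consistent by Lemma 4. Lemmas 5 and 6 give
$$c\kappa\le\mathcal F_\kappa-\mathcal F_0\le40\,\mu([0,\kappa])$$
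for small $\kappa$. Together with $\mu([0,x])\le2x$, this is (10). Proposition 3 and $h\ge c$ now give $hg\to1$. Since $h=\omega+g$, we obtain $g\to1$ and $\Sigma\to0$.

Karamata's Tauberian theorem for Stieltjes transforms [16] turns $g\to1$ into $\rho([0,x])\sim2x/\pi$. Hence $G(\tau)\sim1/(\pi\tau)$, which is $2/(\pi D\tau)$ when units are restored. ∎

*Discussion:*

(i) The asymptotic solution does not single out a Toulouse point. It holds on the whole interval, independently of any cut-off. The interval contains the value $2.6D$ quoted in Ref. [4]. It also contains $\sqrt3\,\pi D/2\approx2.72D$, which follows from the Toulouse condition of that paper with its cut-off $6/U$.

(ii) The theorem gives $U_{c2}\ge2.75D$, compared with the numerical value $2.94D$ [6]. It excludes a zero-temperature transition of the paramagnetic equations near $2D$ [7]. It also reaches into the region $U\gtrsim2.5D$ where Ref. [6] finds a coexisting insulator. Any such insulator with $U\le2.75D$ has strictly higher energy than the metal.

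(iii) The number $2.75$ comes from comparing two bounds: the exchange in Lemma 1 and the threshold $\pi/8$ behind (20). Improving either would extend the range.

(iv) We have proved the leading long-time form and the vanishing of $\Sigma$ at the Fermi level. We have not proved that the quasiparticle weight is positive, that the minimizer is unique, or that $U_{c2}$ has any particular value.

(v) The starting point is the paramagnetic self-consistency condition at half filling, so magnetic order is excluded as usual. Particle-hole symmetry enters both the minimum principle and the mirror symmetry in Proposition 3. The doped model is not covered.
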